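\documentclass[reprint,onecolumn,prb,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A finite-size derivation of Boltzmann distribution and Gibbs entropy formula\\ for arbitrary lattice spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated system consists of $N$ subparts whose energies are integers between $0$ and $w$. From the equiprobability of microstates alone, we prove that $k$ of them follow independent Boltzmann distributions up to an error $625\,wk/N$ in total variation, on average over the choice of the $k$ subparts. The subparts may all differ, and their degeneracies, their gaps and the total energy are arbitrary. With $d$ conserved quantities the error is of order $w^dk/N$. These orders are optimal. The Gibbs entropy formula follows with an explicit remainder.
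\end{abstract}

\maketitle

Two consequences are expected when the $W$ microstates of an isolated system are equally likely. A small part of the system should follow the Boltzmann distribution, and $\ln W$ should agree with the Gibbs entropy
\begin{equation}\label{GS}
S=-\sum_\omega \nu(\omega)\ln\nu(\omega)
\end{equation}
of the canonical law $\nu$. Lairez~\cite{Lairez} gave a short route to the Boltzmann and Gibbs formulas for $N$ subparts with equally spaced levels. It assumes that two distant subparts are independent. At finite $N$ this can only be approximate, since conservation of energy forces a correlation coefficient $-1/(N-1)$ between identical subparts. One must therefore ask how large the error is, and on what it depends. The rigorous answers belong to two families.
\begin{enumerate}
\item Those based on a local limit theorem. Zabell~\cite{Zabell} obtained an error $O(1/N)$ for one subpart. Diaconis and Freedman~\cite{DF} found the exact asymptotics, of order $k/N$, for $k$ identical subparts, uniformly in the energy, for a fixed exponential family with smoothness and moment conditions. Cancrini and Olla~\cite{CO} computed the first correction for interacting systems. Limit theorems with several integer constraints were proved by Takayama, Kuriki and Takemura~\cite{TKT} and by Zhu~\cite{Zhu}. Unequal two-level subparts were treated by H\'ajek~\cite{Hajek}.
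\item Those based on relative entropy, following Csisz\'ar~\cite{Csiszar} and refined by Dembo and Zeitouni~\cite{DZ}. The basic inequality needs no regularity. It gives an error of order $\sqrt{(k/N)\ln(1/P)}$, where $P$ is the canonical probability that the total energy has its prescribed value.
\end{enumerate}
Neither family tells how large $N$ must be for an arbitrary spectrum. In the first, the remainders depend on the spectrum, and the local Gaussian approximation fails when the system is nearly periodic. In the second, a square root is lost, and $P$ can be arbitrarily small even when $N$ and the positions of the levels are fixed.

This note shows that the width of the spectrum is all that one needs to know. Let each state of each subpart carry $d$ conserved quantities with values in $\{0,\dots,w\}$. Let $\Delta_k$ be the total variation distance between the true law of $k$ subparts and the product of their Boltzmann distributions, averaged over the choice of these subparts. We prove that
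\begin{equation}\label{main}
\Delta_k\le 125\,d^2(4dw+1)^d\,\frac kN
\end{equation}
for every such system and every attainable value of the conserved quantities. For $w\ge\max(d,2)$ we also exhibit systems with $\Delta_k\ge\frac13\min(1,w^dk/N)$. For each $d$, the worst possible error is thus determined up to a constant factor, jointly in $k$, $N$ and $w$. To our knowledge this is new even for $d=k=1$ and identical subparts.

The closest result of this form is at zero temperature. Eisenbrand and Weismantel~\cite{EW} proved that an optimal vertex of a linear program with $d$ equations, whose integer coefficients are bounded by $w$, lies within $\ell^1$ distance $d(2dw+1)^d$ of an optimal integer solution, if there is one. We borrow their use of the Steinitz lemma. We combine it with the familiar duplication of variables~\cite{Percus} and with a potential inspired by the analysis of regular branching programs~\cite{BRRY,LPV}. Those programs have a bounded number of states, whereas here the total energy has an unbounded range. This difficulty is met by confining the potential to a window and adjusting the temperature as the subparts are examined. No local limit theorem is used.

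\section{Free energy}

Fix integers $N,d,w\ge1$. Subpart $n$ has a finite set of states. A state $s$ has a charge $x_n(s)\in\{0,\dots,w\}^d$ and a weight $g_n(s)>0$. For $d=1$ the charge is the energy. Several states may share a charge, and some charges may be absent. In the physical case all weights equal $1$; general weights will be useful in Sec.~\ref{entropy}. A configuration is a list $\omega=(s_1,\dots,s_N)$, and we fix a total charge $E$ that is attained by at least one configuration. Put
\begin{equation}\label{legendre}
Z_n(\beta)=\sum_s g_n(s)e^{-\beta\cdot x_n(s)},\qquad
S=\min_{\beta\in\mathbb R^d}\Big[\beta\cdot E+\sum_n\ln Z_n(\beta)\Big].
\end{equation}
The minimum is attained when $E$ is in the relative interior of the sum of the convex hulls of the $N$ spectra~\cite{BN}. Otherwise $E$ is in the relative interior of a face, which is a sum of faces of these hulls. States outside those faces never occur at total charge $E$, and we delete them. For $d=1$ this is just the zero-temperature limit.

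At a minimizer $\beta$, the Boltzmann distributions and the canonical law are
\begin{equation}\label{boltzmann}
p_n(s)=\frac{g_n(s)e^{-\beta\cdot x_n(s)}}{Z_n(\beta)},\qquad \nu=p_1\otimes\dots\otimes p_N .
\end{equation}
They do not depend on the choice of minimizer, and the mean total charge under $\nu$ is $E$. With unit weights, Eq.~\ref{legendre} coincides with Eq.~\ref{GS}. For $d=1$ one has $\beta=\mathrm dS/\mathrm dE=1/T$, and the free energy is $E-TS=-T\sum_n\ln Z_n$.

\section{Fundamental postulate}\label{postulate}

A microstate is a configuration of total charge $E$. The postulate gives it the probability $\mu(\omega)=W^{-1}\prod_n g_n(s_n)$, where $W$ is the normalization. With unit weights, $W$ is the number of microstates and $\mu$ is uniform. In all cases $\mu$ is $\nu$ conditioned on the total charge being $E$. Writing $\mu_B,\nu_B$ for the marginals on a set $B$ of subparts, we define
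\begin{equation}
\Delta_k=\binom Nk^{-1}\sum_{|B|=k}\ \max_A\,\big[\nu_B(A)-\mu_B(A)\big].
\end{equation}

The first step eliminates the degeneracies. Draw $\omega$ from $\mu$ and, independently, $\omega'$ from $\nu$. Let $X_n$ and $Y_n$ be the charges of subpart $n$ in $\omega$ and $\omega'$. Order the states of each subpart arbitrarily. Set $\sigma_n=+1$ if $s'_n>s_n$ and $\sigma_n=-1$ if $s'_n<s_n$, and toss a fair coin if $s'_n=s_n$. Define
\begin{equation}\label{signs}
a_n=\sigma_n(Y_n-X_n),\qquad D=\sum_n(X_n+Y_n)-2E=\sum_n (Y_n-\Ex Y_n).
\end{equation}
The $a_n$ and $D$ are functions of the unordered pairs $\{s_n,s'_n\}$. So is the product $\prod_np_n(s_n)p_n(s'_n)$. Therefore, given these pairs, $\sigma$ is \emph{uniform} among the solutions of
\begin{equation}\label{model}
\sum_{n=1}^N\sigma_na_n=D,\qquad \sigma\in\{-1,1\}^N .
\end{equation}

In the next two sections we study Eq.~\ref{model} for fixed $a_n\in\mathbb Z^d$ with $\|a_n\|_\infty\le w$, and any $D$ for which there is a solution. We write $|\cdot|$ for the Euclidean norm of a vector, the Frobenius norm of a matrix, or the size of a set. We use the notation
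\begin{gather}
\rho=\sqrt d\,w,\qquad K=d\rho^{d-1},\qquad L=K\rho,\qquad
H=\{h\in\mathbb Z^d:\|h\|_\infty\le2dw\},\qquad M=d^2|H|,\\
Q=\sum_na_na_n^{\mathsf T},\qquad V=Q+\rho^2I .
\end{gather}
Note that $|a_n|\le\rho$, that $L\ge d$, and that $\sum_n|V^{-1/2}a_n|^2=\tr(V^{-1}Q)\le d$.

\section{Elementary transitions}

We begin with two facts of linear algebra. The second is a form of a known bound on least-squares solutions~\cite{BT}.

\begin{lemma}\label{linear}
(i) Every $\lambda\in[0,\infty)^N$ can be written $\lambda'+\lambda''$ with $\lambda',\lambda''\ge0$, $\sum_n\lambda'_na_n=0$ and $\sum_n\lambda''_n\le K|\sum_n\lambda_na_n|$.
(ii) For every $t\in\mathbb R^d$, $\sum_n|t\cdot a_n|\le K|Vt|$.
\end{lemma}

\begin{proof}
(i) Let $u=\sum\lambda_na_n$. Each point of the polyhedron $\{\alpha\ge0:\sum\alpha_na_n=u\}$ is a convex combination of vertices plus a vector $\lambda'\ge0$ with $\sum\lambda'_na_n=0$. A vertex is supported on linearly independent $a_n$. Complete them to a basis with coordinate vectors. The determinant is a nonzero integer, so by Cramer's rule and Hadamard's inequality each of the at most $d$ nonzero entries of the vertex is at most $\rho^{d-1}|u|$.

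(ii) Append $d$ copies of each vector $we_i$, where $(e_i)$ is the standard basis, so that $\sum a_na_n^{\mathsf T}$ becomes $V$. Reverse some vectors so that $\lambda_n=t\cdot a_n\ge0$. Then $\sum\lambda_na_n=Vt$. In (i) we have $\sum\lambda'_n\lambda_n=t\cdot\sum\lambda'_na_n=0$, which forces $\lambda'=0$.
\end{proof}

For $R\subset\{1,\dots,N\}$, let $C_R(v)$ count the solutions of $\sum_{n\in R}\sigma_na_n=v$. Suppose $C_R(v)>0$, and let $b_n$ be the mean of $\sigma_n$ in a uniform solution. At inverse temperature $-t$, a free sign would have mean $\tanh(t\cdot a_n)$. To compare the two, introduce the potential
\begin{equation}
\Phi_t(R,v)=\sum_{h\in H}\min\{1,f(h)\},\qquad f(h)=e^{2t\cdot h}\,\frac{C_R(v+2h)}{C_R(v)} .
\end{equation}
Since $|h|\le2d\rho$ on $H$, it satisfies
\begin{equation}\label{lip}
0\le\Phi_t\le|H|,\qquad |\Phi_t-\Phi_{t'}|\le4d\rho\,|H|\,|t-t'| .
\end{equation}
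Let $G_n=\Phi_t(R,v)-\Ex\,\Phi_t(R\setminus\{n\},v-\sigma_na_n)$ be its mean decrease when $\sigma_n$ is revealed. Let $Q_R=\sum_{n\in R}a_na_n^{\mathsf T}$.

\begin{lemma}\label{local}
For every $t\in\mathbb R^d$,
\begin{equation}
\sum_{n\in R}|b_n-t\cdot a_n|\le4\sum_{n\in R}G_n+K|v-Q_Rt|+L\,t\cdot Q_Rt .
\end{equation}
\end{lemma}

\begin{proof}
Reversing $a_n$ changes neither $C_R$ nor $G_n$, so we may assume $\delta_n:=b_n-\tanh(t\cdot a_n)\ge0$. Count the transitions by $a$ that cross the level $f=1$ upwards:
\[
m(a)=\big|\{h:\ h,\,h+a\in H,\ f(h)\le1\le f(h+a)\}\big| .
\]

\emph{Each crossing lowers the potential.} Fix $n$, write $a=a_n$ and $q_\pm=\frac12(1\pm\tanh(t\cdot a))$, and set
\[
y(h)=2\cosh(t\cdot a)\,e^{t\cdot(2h-a)}\,\frac{C_{R\setminus\{n\}}(v+2h-a)}{C_R(v)} .
\]
Then $f(h)=q_+y(h)+q_-y(h+a)$ and $f(0)=1$. The values $\sigma_n=+1$ and $\sigma_n=-1$ have probabilities $q_+y(0)$ and $q_-y(a)$. Hence $\delta_n=2q_+q_-(y(0)-y(a))$, and $G_n=\sum_{h\in H}\gamma(h)$ with
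\[
\gamma(h)=\min\{f(0),f(h)\}-q_+\min\{y(0),y(h)\}-q_-\min\{y(a),y(h+a)\}\ge0 .
\]
If $f(h)\le1$, then $\gamma(h)\ge q_-(y(h+a)-y(a))_+$. If $f(h+a)\ge1$, then $\gamma(h+a)\ge q_+(y(0)-y(h+a))_+$. Each crossing therefore gives $\gamma(h)+\gamma(h+a)\ge\delta_n/2$. A point of $H$ is an end of at most two crossings, so
\begin{equation}\label{cross}
m(a_n)\,\delta_n\le4G_n .
\end{equation}

\emph{Cycles contain many crossings.} Let $c_1,\dots,c_l$ be integer vectors of sup norm at most $w$ with sum zero. We claim that $\sum_jm(c_j)\ge l$. By splitting the list, we may assume that no proper nonempty sublist has sum zero. The Steinitz lemma~\cite{GS} states that vectors of norm at most $w$ and sum zero, in any $d$-dimensional normed space, can be ordered so that all partial sums have norm at most $dw$. Take such an order. The partial sums $u_j$, with $j$ taken modulo $l$, are distinct by minimality.

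For each $i$, the closed path $j\mapsto u_j-u_i$ stays in $H$ and starts at $0$, where $f=1$. Consider its first step that ends at a point where $f\ge1$. Such a step exists because the path returns to $0$, and it begins at a point where $f\le1$. It is thus a crossing by some $c_j$, starting from $u_{j-1}-u_i$. For a given $j$, different values of $i$ give different starting points. This proves the claim.

The cone $\{\lambda'\ge0:\sum\lambda'_na_n=0\}$ is generated by integer vectors. The claim therefore gives $\sum\lambda'_n\le\sum\lambda'_nm(a_n)$ throughout this cone. Split $\delta=\lambda'+\lambda''$ by Lemma~\ref{linear}(i). Using Eq.~\ref{cross} and $\sum b_na_n=v$, we get
\[
\sum_{n\in R}\delta_n\le4\sum_{n\in R}G_n+K\Big|v-\sum_{n\in R}a_n\tanh(t\cdot a_n)\Big| .
\]
Finally $|\tanh x-x|\le x^2/2$. Replacing $\tanh(t\cdot a_n)$ by $t\cdot a_n$ on both sides thus costs at most $\frac12(1+L)\,t\cdot Q_Rt\le L\,t\cdot Q_Rt$.
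\end{proof}

\section{Running temperature}

The potential is bounded, so it cannot decrease much on average over many steps. To exploit this, reveal the signs of Eq.~\ref{model} in a uniformly random order $\pi_1,\pi_2,\dots$, independent of $\sigma$. After $j$ steps, let $\mathcal F_j$ be the information obtained, $R_j$ the set of unrevealed indices, and $v_j=\sum_{n\in R_j}\sigma_na_n$. Given $\mathcal F_j$, the remaining signs are uniform among the solutions for $(R_j,v_j)$. Call their means $b_n^j$. We only consider $0\le j<J:=\lceil N/2\rceil$, so that $N/(N-j)\le2$.

For fixed $y_1,\dots,y_N$ in a Euclidean space, put $\av y_j=\frac N{N-j}\sum_{n\in R_j}y_n$. This is a martingale in $j$. With $\bar y$ the mean of the $y_n$, the variance formula for sampling without replacement gives, for $1\le j<J$,
\begin{equation}\label{sampling}
\Ex\big|\av y_j-\av y_0\big|^2=\frac{jN}{(N-j)(N-1)}\sum_n|y_n-\bar y|^2\le\sum_n|y_n|^2 .
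\end{equation}
Set $D_j=\av{\sigma a}_j=Nv_j/(N-j)$ and $Q_j=\av{aa^{\mathsf T}}_j\le2Q$. Conditioning on $\sigma$ shows that $D_j$ is an $(\mathcal F_j)$-martingale to which Eq.~\ref{sampling} applies. For any fixed $\tau\in\mathbb R^d$ we obtain
\begin{equation}\label{moments}
\Ex|V^{-1/2}(D_j-D)|^2\le d,\qquad
\Ex|(Q_j-Q)V^{-1/2}|^2\le d\rho^2,\qquad
\Ex|(Q_j-Q)\tau|^2\le\rho^2\,\tau\cdot Q\tau .
\end{equation}

\begin{lemma}\label{one}
For every $\tau\in\mathbb R^d$, the means $b_n=\Ex\sigma_n$ in Eq.~\ref{model} satisfy
\begin{equation}
\sum_n|b_n-\tau\cdot a_n|\le40M+K|D-Q\tau|+L\,(25d+5\,\tau\cdot Q\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=(\tau\cdot Q\tau)^{1/2}$, and consider the martingale $\tau_j=\tau+V^{-1}(D_j-D)$. Following it at each step would cost too much in Eq.~\ref{lip}, so we follow it with a lag.

Use an orthonormal eigenbasis of $V$, with eigenvalues $\Lambda_i\ge\rho^2$. By Eq.~\ref{sampling}, the coordinate $\tau_j^i$ has variance at most $1/\Lambda_i$. Start from $t_0=\tau$. Put $t_j^i=\tau_j^i$ if $|\tau_j^i-t_{j-1}^i|>\rho/\Lambda_i$, and $t_j^i=t_{j-1}^i$ otherwise. In both cases
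\[
(\tau_j^i-t_j^i)^2+(t_j^i-t_{j-1}^i)^2=(\tau_j^i-t_{j-1}^i)^2 .
\]
The mean of the right side is $\Ex(\tau_{j-1}^i-t_{j-1}^i)^2+\Ex(\tau_j^i-\tau_{j-1}^i)^2$. Summing over $j$ gives $\Ex\sum_j(t_j^i-t_{j-1}^i)^2\le1/\Lambda_i$. Every nonzero jump exceeds $\rho/\Lambda_i$, and always $|t_j^i-\tau_j^i|\le\rho/\Lambda_i$. Therefore
\begin{equation}\label{lag}
\Ex\sum_{0<j<J}|t_j-t_{j-1}|\le\frac d\rho,\qquad
|V(t_j-\tau_j)|\le\sqrt d\,\rho,\qquad
\Ex|V^{1/2}(t_j-\tau)|^2\le4d .
\end{equation}
The last bound combines $|V^{1/2}(t_j-\tau_j)|^2\le d$ with Eq.~\ref{moments}.

By Eqs.~\ref{lip} and \ref{lag}, the sum over $j<J$ of
\[
\epsilon_j=\Ex\big[\Phi_{t_j}(R_j,v_j)-\Phi_{t_j}(R_{j+1},v_{j+1})\big]
\]
telescopes to at most $|H|+4d^2|H|\le5M$. Fix an index $j$ with $\epsilon_j\le10M/N$. Apply Lemma~\ref{local} to $(R_j,v_j,t_j)$, multiply by $N/(N-j)$, and average:
\begin{equation}\label{atj}
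\Ex\av{|b^j-t_j\cdot a|}_j\le40M+K\,\Ex|D_j-Q_jt_j|+L\,\Ex[t_j\cdot Q_jt_j].
\end{equation}
Since $Q_j\le2Q$, the last expectation is at most $4\zeta^2+16d$. For the other one, write
\[
D_j-Q_jt_j=(D-Q\tau)+V(\tau_j-t_j)+\rho^2(t_j-\tau)+(Q-Q_j)\tau+(Q-Q_j)(t_j-\tau).
\]
By Eqs.~\ref{moments} and \ref{lag} and the Cauchy--Schwarz inequality, the last four terms have mean norms at most $\sqrt d\rho$, $2\sqrt d\rho$, $\zeta\rho$ and $2d\rho$. So Eq.~\ref{atj} is at most $40M+K|D-Q\tau|+L(21d+\zeta+4\zeta^2)$.

It remains to return to time $0$. Let $\eta_n=\pm1$ be the sign of $b_n-\tau\cdot a_n$. Then $\sum_n\eta_nb_n=\Ex\av{\eta\sigma}_j=\Ex\av{\eta b^j}_j$. Moreover,
\[
\Ex\big[t_j\cdot\av{\eta a}_j\big]-\tau\cdot\av{\eta a}_0
=\Ex\big[(\tau_j-\tau)\cdot(\av{\eta a}_j-\av{\eta a}_0)\big]+\Ex\big[(t_j-\tau_j)\cdot\av{\eta a}_j\big].
\]
The first term is at most $d$, by Eq.~\ref{sampling} and Cauchy--Schwarz in the metric $V$. The second is at most $2K\sqrt d\rho$, by Lemma~\ref{linear}(ii) and Eq.~\ref{lag}. Hence $\sum_n|b_n-\tau\cdot a_n|$ exceeds the left side of Eq.~\ref{atj} by at most $3dL$. We conclude with $\zeta\le d+\zeta^2$.
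\end{proof}

We now pass from one sign to $k$ signs. Let $\Ex_0$ denote the mean over independent fair signs. For each set $B$ of size $k$, let $\varphi_B$ be a function of $(\sigma_n)_{n\in B}$ with $|\varphi_B|\le1$ and $\Ex_0\varphi_B=0$. Put
\begin{equation}\label{kappa}
\kappa_B=\Ex_0\Big[\varphi_B\sum_{n\in B}\sigma_na_n\Big],\qquad z=|V^{-1/2}D| .
\end{equation}

\begin{lemma}\label{many}
If $k\le N/2$, then
\begin{equation}
\binom Nk^{-1}\sum_{|B|=k}\big|\Ex\varphi_B-\kappa_B\cdot V^{-1}D\big|\le\frac kN\big[80M+L(67d+18z^2)\big].
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau=V^{-1}D$, $\tau_j=V^{-1}D_j$ and $B=\{\pi_1,\dots,\pi_k\}$. For a fixed order $\pi$, compare three laws of the first $k$ signs. The law $P_1$ is the true one. Under $P_2$, given the first $j$ signs, the next has mean $\tanh(\tau_j\cdot a_{\pi_{j+1}})$. Here $\tau_j$ is computed from $v_j=D-U_j$, where $U_j=\sum_{i\le j}\sigma_{\pi_i}a_{\pi_i}$. Under $P_3$ the signs are independent, with means $\tanh(\tau\cdot a_n)$.

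\emph{From $P_1$ to $P_2$.} Apply Lemma~\ref{one} to $(R_j,v_j,\tau_j)$, multiply by $N/(N-j)$, and restore the hyperbolic tangent:
\[
\av{|b^j-\tanh(\tau_j\cdot a)|}_j\le80M+K|D_j-Q_j\tau_j|+L\big(50d+11|V^{1/2}\tau_j|^2\big).
\]
We have $\Ex|V^{1/2}\tau_j|^2\le z^2+d$. Also $D_j-Q_j\tau_j=\rho^2\tau_j+(Q-Q_j)\tau_j$ has mean norm at most $(1+\sqrt d)\rho\sqrt{z^2+d}\le2\rho(z^2+d)$. Coupling the two laws one sign at a time shows that the average over $\pi$ of $|P_1\varphi_B-P_2\varphi_B|$ is at most
\[
\frac1N\sum_{j<k}\Ex\av{|b^j-\tanh(\tau_j\cdot a)|}_j\le\frac kN\big[80M+L(63d+13z^2)\big].
\]

\emph{From $P_2$ to $P_3$.} Let $\xi=\sum_{n\in B}|V^{-1/2}a_n|^2$. Then $\xi\le d$, and its average over $B$ is at most $dk/N$. Under $P_3$, the vector $V^{-1/2}U_j$ has a mean of norm at most $\xi z$ and total variance at most $\xi$. Therefore
\[
V^{1/2}(\tau_j-\tau)=\frac N{N-j}\,V^{-1/2}\Big(\frac jND-U_j\Big)
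\]
has $L^2(P_3)$ norm at most $2(kz/N+\xi z+\sqrt\xi)$. The relative entropy between signs of means $\tanh x$ and $\tanh x'$ is at most $(x-x')^2/2$, because $(\ln\cosh)''\le1$. The chain rule for the relative entropy of $P_3$ with respect to $P_2$, followed by Pinsker's inequality, gives
\[
|P_2\varphi_B-P_3\varphi_B|\le2\sqrt\xi\,\big(kz/N+\xi z+\sqrt\xi\big)\le2\sqrt d\,z\,(k/N+\xi)+2\xi .
\]
On average this is at most $(4d^{3/2}z+2d)k/N\le4L(z^2+d)k/N$.

\emph{Linearization of $P_3$.} Let $\psi(u)$ be the mean of $\varphi_B$ for independent signs of means $\tanh(u\,\tau\cdot a_n)$. Then $\psi(0)=0$, $\psi'(0)=\kappa_B\cdot\tau$ and $\psi(1)=P_3\varphi_B$. The second derivative is the covariance of $\varphi_B$ with the square of the centred sum $\sum_{n\in B}\sigma_n\,\tau\cdot a_n$, so $|\psi''|\le2\sum_{n\in B}(\tau\cdot a_n)^2$. Thus $|P_3\varphi_B-\kappa_B\cdot\tau|$ averages to at most $z^2k/N$. Adding the three errors proves the lemma.
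\end{proof}

\section{Boltzmann distribution}\label{distribution}

\begin{theorem}
For all spectra, all weights, every attainable $E$ and every $1\le k\le N$,
\[
\Delta_k\le125\,d^2(4dw+1)^d\,k/N .
\]
Conversely, for every $w\ge\max(d,2)$ and every $1\le k\le N$, there is a system of identical subparts with unit weights for which $\Delta_k\ge\frac13\min(1,w^dk/N)$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
We may assume $k\le N/2$, since $\Delta_k\le1$. Return to the two copies of Sec.~\ref{postulate}, so that $a_n$, $V$ and $D$ are now random. Choose $A_B$ maximizing $\nu_B(A)-\mu_B(A)$, and put $\varphi_B=\mathbf 1_{A_B}(\omega'_B)-\mathbf 1_{A_B}(\omega_B)$. Given the unordered pairs, this is an odd function of the signs in $B$, so Lemma~\ref{many} applies. If $\kappa$ is the average of the $\kappa_B$, we obtain
\begin{equation}\label{reduction}
\Delta_k\le\Ex\big[\kappa\cdot V^{-1}D\big]+\frac kN\big[80M+L(67d+18\,\Ex z^2)\big].
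\end{equation}
We bound both expectations conditionally on $\omega$, and from here on $\Ex$ denotes this conditional expectation. The states $s'_n$ are then independent. So are the matrices $a_na_n^{\mathsf T}=(Y_n-X_n)(Y_n-X_n)^{\mathsf T}$. Put
\[
\bar V=\Ex V,\qquad \alpha_n=\Ex|\bar V^{-1/2}a_n|^2,\qquad u_n=\bar V^{-1/2}(Y_n-\Ex Y_n).
\]
The $u_n$ are independent and centred, with $|u_n|\le1$, $\Ex|u_n|^2\le\alpha_n$ and $\sum\alpha_n\le d$. By Eq.~\ref{signs}, their sum is $\bar V^{-1/2}D$. Consequently
\begin{equation}\label{Dmom}
\Ex|\bar V^{-1/2}D|^2\le d,\qquad \Ex|\bar V^{-1/2}D|^4\le3d^2+d\le4d^2 .
\end{equation}

\emph{The linear term.} Use $V^{-1}=\bar V^{-1}+V^{-1}(\bar V-V)\bar V^{-1}$. The vector $\kappa_B$ depends only on the states in $B$, and Eq.~\ref{kappa} gives $|\bar V^{-1/2}\kappa_B|^2\le\sum_{n\in B}|\bar V^{-1/2}a_n|^2$. By independence and Cauchy--Schwarz,
\[
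\Ex\big[\kappa_B\cdot\bar V^{-1}D\big]=\Ex\Big[\bar V^{-1/2}\kappa_B\cdot\sum_{n\in B}u_n\Big]\le\sum_{n\in B}\alpha_n ,
\]
which averages over $B$ to at most $dk/N$. Next, $\kappa=\sum_n\theta_na_n$ with $|\theta_n|\le k/N$. Lemma~\ref{linear}(ii) then gives $|\kappa\cdot V^{-1}y|\le K|y|k/N$ for every $y$. Take $y=(\bar V-V)\bar V^{-1}D$. By independence, $\Ex|(\bar V-V)\bar V^{-1/2}|^2\le\rho^2\sum\alpha_n\le d\rho^2$, so $\Ex|y|\le d\rho$ by Eq.~\ref{Dmom}. Altogether
\begin{equation}\label{first}
\Ex\big[\kappa\cdot V^{-1}D\big]\le(d+dL)\,k/N\le2dL\,k/N .
\end{equation}

\emph{The quadratic term.} Let $\Theta=\tr(\bar VV^{-1})$, so that $z^2\le\Theta\,|\bar V^{-1/2}D|^2$. Put $V_n=V-a_na_n^{\mathsf T}$ and $\Theta_n=\tr(\bar VV_n^{-1})$. Both are independent of $a_na_n^{\mathsf T}$. Also $V/2\le V_n\le V$, because $a_na_n^{\mathsf T}\le\rho^2I\le V_n$. For $p=0,1$, expanding $\bar V$ in one factor $\Theta$ gives
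\[
\Ex\Theta^{p+1}\le\Ex\big[\Theta^p\rho^2\tr V^{-1}\big]+\sum_n\Ex\big[\Theta_n^p\,a_n\cdot V_n^{-1}a_n\big]
\le2^{p+1}\,\Ex\big[\Theta^p\tr(VV^{-1})\big]=2^{p+1}d\,\Ex\Theta^p .
\]
Thus $\Ex\Theta^2\le8d^2$, and Eq.~\ref{Dmom} yields $\Ex z^2\le6d^2$.

Inserting this and Eq.~\ref{first} into Eq.~\ref{reduction} gives $\Delta_k\le(80M+177d^2L)k/N$. Finally $d^3\le4^{d-1}d^{d/2}$, so $d^2L\le(4dw)^d/4\le M/4$. Hence $\Delta_k\le125Mk/N$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Give each subpart $g$ states at each of the charges
\[
\ell_0=0,\qquad \ell_1=we_1,\qquad \ell_i=we_i+e_{i-1}\quad(2\le i\le d),
\]
and a single special state of charge $u=(1,\dots,1)$. Let $r=\min(w^d-1,N)$ and $E=ru$.

The homomorphism $\mathbb Z^d\to\mathbb Z/w^d\mathbb Z$ defined by $e_i\mapsto(-w)^{d-i}$ sends every $\ell_i$ to $0$. It sends $u$ to a number congruent to $1$ modulo $w$, which is invertible. The number of special states in a microstate is therefore congruent to $r$ modulo $w^d$. Since charges are nonnegative, there are exactly $r$ of them, and all other subparts have charge $0$. Under $\mu$, any given $k$ subparts include a special state with probability at least $1-e^{-kr/N}$.

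On the other hand $u=\sum_{i\ge1}\lambda_i\ell_i$, where $\lambda_d=1/w$ and $\lambda_i=(1-\lambda_{i+1})/w$. These coefficients are positive and their sum is less than $1$, so $u$ is interior to the convex hull of the $\ell_i$. Hence $e^{-\beta\cdot u}\le\max_ie^{-\beta\cdot\ell_i}$, and the special state has Boltzmann probability at most $1/g$ \emph{for every} $\beta$. It follows that $\Delta_k\ge1-e^{-kr/N}-k/g$. Since $kr/N\ge\frac12\min(1,w^dk/N)$ and $1-e^{-1/2}>1/3$, the result follows for large $g$.
\end{proof}

The same example shows that no other choice of temperature, and no mixture of temperatures, improves the order of the error.

For identical subparts the upper bound holds for every set $B$. With $d=1$ and $k=2$, it proves the independence assumed in Ref.~\onlinecite{Lairez} up to an error $O(w/N)$. For unequal subparts some averaging is necessary. If one subpart has levels $\{0,1\}$ and all the others have levels $\{0,2\}$, the parity of $E$ fixes the state of the first. The case $k=1$ limits such exceptions: for $d=1$, the distances of all $N$ subparts from their Boltzmann distributions \emph{add up} to at most $625w$.

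\section{Gibbs entropy}\label{entropy}

Take unit weights, and suppose that no subpart has more than $\Omega$ states. The canonical probability of total charge $E$ is $We^{-S}$, so $\ln W\le S$. The theorem controls the difference as follows.

Fix a microstate $(s_1^*,\dots,s_N^*)$. Give each $s_n^*$ the weight $e^u$, with $u\ge0$, and leave the other weights equal to $1$. Let $\Gamma(u)=S-\ln W$ for this weighted system, with $S$ defined by Eq.~\ref{legendre}. The function minimized there is constant along a subspace that does not depend on $u$, and has positive definite Hessian on its complement. Its minimum is therefore smooth in $u$, and
\begin{equation}
\Gamma'(u)=\sum_n\big[p_n(s_n^*)-\mu_{\{n\}}(s_n^*)\big],\qquad |\Gamma'(u)|\le N\Delta_1\le125M .
\end{equation}
At $u=\ln(N\Omega)$, the choice $\beta=0$ gives $S\le N\ln(e^u+\Omega)\le Nu+1$, while $\ln W\ge Nu$. So $\Gamma\le1$ at this point. Integrating back to $u=0$, we arrive at
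\begin{equation}\label{gibbs}
0\le-\sum_n\sum_sp_n(s)\ln p_n(s)-\ln W\le1+125\,d^2(4dw+1)^d\,\ln(N\Omega).
\end{equation}

For fixed $d$, the order $w^d\ln(N\Omega)$ is attained. Take the example of Sec.~\ref{distribution} with $N\ge w^d$ and $g=N^2$, so that $\Omega=(d+1)N^2+1$. Since $E/N$ lies in the convex hull of the $\ell_i$, we have $\beta\cdot E/N+\ln Z_n\ge\ln g$ for all $\beta$, whence $S\ge N\ln g$. Also $W=\binom Nrg^{N-r}$. Thus $S-\ln W\ge(w^d-1)\ln N$.

\section{Conclusion}

Equiprobability of microstates implies the Boltzmann distribution, the approximate independence of subparts and the Gibbs entropy formula at finite $N$. No assumption is needed on the degeneracies, the gaps, the temperature or the similarity of the subparts. With $d$ conserved quantities, $k$ typical subparts are canonical for all spectra of width $w$ if and only if $kw^d/N\to0$ (for fixed $d$ and $w\ge\max(d,2)$).

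The numerical constant and its dependence on $d$ have not been optimized. For a particular regular spectrum, the asymptotic results of Refs.~\onlinecite{Zabell,DF} remain more precise. What is gained here is a single bound, of the best possible order in $k$, $N$ and $w$, that holds for all spectra at once.

\end{document}
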